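\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathit{Expr}}
\newcommand{\KL}{D_{KL}}
\begin{document}

\title{Expressibility Prediction with Guaranteed Error using the Binary Rank of a Quantum Circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Expressibility is a standard score for comparing Parameterized Quantum Circuits (PQCs). Neural networks predict it for small circuits with a root mean square error (RMSE) of about 0.03 to 0.06, averaged over a test set. We give a predictor that needs no training and has RMSE at most any prescribed $\varepsilon$ on every circuit of Clifford gates and independently parameterized Pauli rotations. Its cost is governed by the rank $r$ of a binary matrix read off the circuit. For $n$ qubits, a fixed number of histogram bins and any fixed $\delta>0$, it runs in polynomial time whenever $r\ge(2+\delta)n/\log_2n$. This includes Qiskit's RealAmplitudes circuits of every width and depth. The constant 2 is sharp: with $2-\delta$ in place of $2+\delta$, it is NP-hard even to tell exponentially small values from exponentially large ones. We also give a closed-form prediction for expressibility without bins. All results are proved, and no experiments are reported.
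\end{abstract}

\section{Introduction}
A variational quantum algorithm searches only among the states that its Parameterized Quantum Circuit (PQC) can prepare, so candidate circuits are often screened before they are trained. A common criterion is the expressibility of Sim et al.~\cite{sim}.

Let an $n$-qubit PQC prepare $|\psi(\theta)\rangle$ from $|0^n\rangle$, and let $N=2^n$. Draw $\theta,\theta'$ with independent coordinates uniform on $[0,2\pi)$, and put $F=|\langle\psi(\theta')|\psi(\theta)\rangle|^2$. Split $[0,1]$ into $B\ge2$ equal bins $[j/B,(j+1)/B)$, the last one closed. Let $p_j$ be the probability that $F$ falls in bin $j$. For Haar-random states this probability is
\[
q_j=(1-\tfrac jB)^{N-1}-(1-\tfrac{j+1}B)^{N-1}.
\]
Expressibility is the Kullback-Leibler (KL) divergence
\begin{equation}\label{eq:expr}
\Ex=\KL(p\|q)=\sum_{j=0}^{B-1}p_j\ln(p_j/q_j).
\end{equation}
It is usually estimated from 5000 sampled fidelities with $B=75$. Each sample takes two simulations in dimension $2^n$. Moreover, $\ln(1/q_j)$ is of order $2^n$ for $j\ge1$, so bins that are never observed can dominate the sum.

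Aktar et al.~\cite{aktar23} replaced sampling by a Graph Neural Network (GNN). For up to four qubits and the gates X, SX, RX, RY, RZ and CX, they report RMSE 0.03 on random circuits and 0.06 on RealAmplitudes circuits. Later work reports 0.05 for up to eight qubits~\cite{aktar24} and, with a transformer, below 0.036 for four to six qubits~\cite{zhang}. These are test-set averages and do not bound the error on a given circuit.

The closest rigorous results concern moments of $F$, called frame potentials. They have been analyzed for commuting circuits~\cite{ramirez}, and the second moment can be estimated to additive error in polynomial time~\cite{shao}. For general finite ensembles, computing them exactly is \#P-hard~\cite{nakata}. We know of no earlier polynomial-time guarantee or hardness result for Equation~\eqref{eq:expr}.

We provide both. Throughout, a PQC has $g$ gates. Of these, $m$ are Pauli rotations, each with its own parameter, and the rest are one- or two-qubit Clifford gates. This covers the gate sets of~\cite{aktar23,zhang}. We attach to each PQC an efficiently computable rank $r\le n$. Running times count arithmetic operations.

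\begin{theorem}\label{thm:main}
Fix $B\ge2$ and $\delta\in(0,1)$. There is a classical randomized predictor that takes a PQC and $\varepsilon\in(0,1)$ and satisfies (a) and (b).
\begin{enumerate}
\item[(a)] Its RMSE is at most $\varepsilon$ on every PQC.
\item[(b)] If $r\ge(2+\delta)n/\log_2n$, it runs in time polynomial in $n$, $g$ and $1/\varepsilon$. If $r\ge\delta n$, the time is $O((g+n)n^2)+g\,\varepsilon^{-2-o(1)}$.
\end{enumerate}
The threshold in (b) is sharp:
\begin{enumerate}
\item[(c)] For some $c>0$ it is NP-hard to distinguish $\Ex\le2^{-cn}$ from $\Ex\ge2^{cn}$, even for circuits over RX, RY, RZ and CX with $r\ge(2-\delta)n/\log_2n$.
\end{enumerate}
\end{theorem}

Every circuit that begins with RX or RY on each qubit has $r=n$. For all such circuits and $B=75$, we obtain RMSE below 0.02 from a number of samples independent of width and depth. From 32 qubits on, the error is below 0.008 with no samples at all.

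\section{Proposed Framework}

\subsection{Circuit Representation}
We begin with two known reductions, the Pauli form of a circuit~\cite{nemkov} and the restriction to active qubits used in near-Clifford simulators~\cite{clifft}.

Move all Clifford gates to the end, where they do not affect $F$, and delete them. This leaves
\[
|\psi(\theta)\rangle=R_m\cdots R_1|0^n\rangle,\qquad R_j=e^{-i\theta_jP_j/2},
\]
with Pauli strings $P_j$. Signs are absorbed into the uniform angles. Let $x_j\in\mathbb F_2^n$ mark the positions where $P_j$ is $X$ or $Y$. The \emph{rank} of the PQC is
\[
r=\dim_{\mathbb F_2}\operatorname{span}(x_1,\dots,x_m).
\]

Choose an invertible linear map that takes this span to the first $r$ coordinates. It is realized by a CX circuit, which fixes $|0^n\rangle$. After conjugation by that circuit, each $P_j$ has only $I$ or $Z$ on the last $n-r$ qubits. These qubits stay in $|0\rangle$ and can be deleted. We also delete rotations that have become global phases.

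The resulting \emph{reduced circuit} has $r$ qubits and the same distribution of $F$. Tableau updates and Gaussian elimination produce it in time $O((g+n)n^2)$. The reference distribution $q$ always uses the original $N$. If $r=0$, then $F=1$ and $\Ex=(N-1)\ln B$ exactly, so we assume $r\ge1$.

\subsection{Rank Model}
Write $\psi=\psi(\theta)$ and $\psi'=\psi(\theta')$. We use the standard identity (see~\cite{nakata})
\begin{equation}\label{eq:hs}
\E F^t=\big\|\E(|\psi\rangle\langle\psi|)^{\otimes t}\big\|_2^2 .
\end{equation}
The Hilbert-Schmidt norm is convex and unitarily invariant. Hence appending an independent random unitary to a circuit cannot increase $\E F^t$. For a uniform angle $\Delta$, put
\[
c_t=\E\cos^{2t}(\Delta/2)=\tbinom{2t}{t}4^{-t}\le t^{-1/2}.
\]

\begin{lemma}\label{lem:mom}
For every integer $t\ge1$, $\E F^t\le c_t^{\,r}$.
\end{lemma}
\begin{proof}
Before rotation $j$, both states are supported on basis vectors in $V=\operatorname{span}(x_1,\dots,x_{j-1})$. Suppose $x_j\notin V$. Then $P_j$ maps this support to a disjoint coset, so its matrix element between the two states vanishes. Rotation $j$ therefore multiplies the fidelity by the independent factor $\cos^2((\theta_j-\theta_j')/2)$, and the moment by $c_t$. This happens for exactly $r$ indices. The other rotations do not increase the moment.
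\end{proof}

Next we extract many fidelity samples from one pair of states. Let $G$ be the group generated by the Pauli strings of the reduced circuit, modulo phases. For $P\in G$, put $F_P=|\langle\psi'|P|\psi\rangle|^2$. The first claim below uses the parameter symmetry of Fontana et al.~\cite{fontana}.

\begin{lemma}\label{lem:orbit}
Each $F_P$ has the same distribution as $F$. For all values of $\theta$ and $\theta'$,
\begin{equation}\label{eq:orbit}
\frac1{|G|}\sum_{P\in G}F_P=2^{-r}.
\end{equation}
In the reduced circuit, $\E|\psi\rangle\langle\psi|=I/2^r$ and $\E F=2^{-r}$.
\end{lemma}
\begin{proof}
Moving $P_j$ through $R_m,\dots,R_{j+1}$ negates some angles, and $P_jR_j(\theta_j)=iR_j(\theta_j+\pi)$. These changes preserve the uniform distribution. So for $P\in G$, the state $P|\psi\rangle$ is distributed as $|\psi\rangle$ up to phase.

Expand $|\psi\rangle\langle\psi|=2^{-r}\sum_Q\langle\psi|Q|\psi\rangle Q$ in Pauli strings. Averaging over conjugation by $G$ keeps only those $Q$ that commute with every $P_j$. For such $Q$ we have $\langle\psi|Q|\psi\rangle=\langle0^r|Q|0^r\rangle$, which vanishes unless $Q=Z^z$ for some $z\in\mathbb F_2^r$. Commutation then gives $z\cdot x_j=0$ for all $j$. The $x_j$ span $\mathbb F_2^r$, so $z=0$. Thus the average of $P|\psi\rangle\langle\psi|P^\dagger$ over $G$ is $I/2^r$ for every $\theta$. All claims follow.
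\end{proof}

To pass from $F$ to $\Ex$, define
\[
\lambda=\ln\frac1{q_0},\qquad \beta=\frac{B\ln B}{B-1},\qquad s=\Pr[F\ge1/B].
\]
Since $q_0\ge1/B$, we have $\lambda\le\ln B$ and
\[
\lambda\le(1-q_0)/q_0\le Be^{-(N-1)/B}.
\]

\begin{lemma}\label{lem:kl}
Every PQC satisfies
\begin{gather}
(N-1)s/B-\ln B\le\Ex\le\lambda+\beta Ns,\label{eq:tail}\\
\Ex\le U:=\lambda+\beta N\min_{1\le t\le n}B^{t-1}c_t^{\,r}.\label{eq:U}
\end{gather}
\end{lemma}
\begin{proof}
Write $q_j=(1-\frac jB)^{N-1}[1-(1-\frac1{B-j})^{N-1}]$. The bracket lies in $[q_0,1]$. By convexity, $u\le-\ln(1-u)\le\beta u$ on $[0,1-1/B]$. Therefore
\begin{equation}\label{eq:w}
(N-1)j/B\le\ln(1/q_j)\le\lambda+\beta Nj/B.
\end{equation}
Now $\Ex$ equals $\sum_jp_j\ln(1/q_j)$ minus the entropy of $p$, which lies in $[0,\ln B]$. This gives the lower bound, and also
\[
\Ex\le\lambda+\beta N\,\E[F\,\mathbf 1_{F\ge1/B}].
\]
The last expectation is at most $s$ and at most $B^{t-1}\E F^t$. Apply Lemma~\ref{lem:mom}.
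\end{proof}

\subsection{Prediction and Evaluation}
Put $\Lambda=\lambda+\beta2^{n-r}$. The predictor works as follows.
\begin{enumerate}
\item Compute the reduced circuit and $U$. If $U\le\varepsilon$, output 0.
\item Otherwise simulate $K=\lceil(\Lambda+2)^2/\varepsilon^2+4B/\varepsilon\rceil$ independent pairs of states of the reduced circuit.
\item Form the normalized histogram $\hat p$ of all $K|G|$ values $F_P$, and output $\KL(\hat p\|q)$.
\end{enumerate}
For fixed $x$, one Walsh-Hadamard transform gives $\langle\psi'|X^xZ^z|\psi\rangle$ for all $z$. Each pair therefore costs $O(m2^r+r4^r)$ operations.

\begin{lemma}\label{lem:rmse}
For every $K\ge1$, the RMSE of $\KL(\hat p\|q)$ is at most
\[
\sqrt{\frac{\Ex\,(\Lambda+2-\Ex)}K}+\frac{2B}K\le\frac{\Lambda+2}{2\sqrt K}+\frac{2B}K.
\]
\end{lemma}
\begin{proof}
Bins with $p_j=0$ are almost surely empty and are omitted. We have
\begin{equation}\label{eq:split}
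\KL(\hat p\|q)=\sum_j\hat p_j\ln(p_j/q_j)+\KL(\hat p\|p).
\end{equation}
The first term is the mean of $K$ independent copies of $\xi=\sum_jh_j\ln(p_j/q_j)$, where $h$ is the normalized histogram from one pair. Lemma~\ref{lem:orbit} gives $\E h=p$, so $\E\xi=\Ex$. By Jensen's inequality,
\[
\E e^{-\xi}\le\E\sum_jh_jq_j/p_j\le1.
\]
Equation~\eqref{eq:orbit} gives $\sum_jh_j\,j/B\le2^{-r}$. With \eqref{eq:w}, this shows $\xi\le\Lambda$ for every pair.

For all $z\le\Lambda$,
\[
z^2\le(\Lambda+2)(e^{-z}-1+z).
\]
For $z\le0$ this follows from $e^{-z}-1+z\ge z^2/2$. For $z\ge0$, note that
\[
(z+2)(e^{-z}-1+z)-z^2=(z+2)e^{-z}+z-2
\]
vanishes at 0 and has derivative $1-(1+z)e^{-z}\ge0$. Taking $z=\xi$ gives $\E\xi^2\le(\Lambda+2)\Ex$. So the variance of $\xi$ is at most $\Ex\,(\Lambda+2-\Ex)$.

For the second term of \eqref{eq:split}, pick one uniformly random $P\in G$ for each pair. This yields $K$ independent samples from $p$. Their histogram $\tilde p$ has conditional mean $\hat p$, so convexity gives $\E[\KL(\hat p\|p)^2]\le\E[\KL(\tilde p\|p)^2]$. Agrawal~\cite{agrawal} proved that the histogram of $K$ independent samples on $B$ symbols satisfies
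\[
\E e^{u\KL(\tilde p\|p)}\le(1-u/K)^{-(B-1)},\qquad 0\le u<K.
\]
At $u=K/B$ the right side is at most $e$. Since $y^2\le e^y$ for $y\ge0$, we get $\E[\KL(\tilde p\|p)^2]\le(2B/K)^2$. The triangle inequality in $L^2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Part (a) follows from \eqref{eq:U} and Lemma~\ref{lem:rmse}.

Steps 2 and 3 cost $g\,2^{O(n)}\varepsilon^{-2}$ and run only if $U>\varepsilon$. Taking $t=r$ in \eqref{eq:U} gives
\[
U\le Be^{-(N-1)/B}+\beta\,2^n(B^2/r)^{r/2}.
\]
If $r\ge(2+\delta)n/\log_2n$, then
\[
\tfrac r2\log_2(r/B^2)\ge(1+\delta/2-o(1))n.
\]
So $U\le2^{-\delta n/3}$ for large $n$, and $U>\varepsilon$ forces $2^n=O(\varepsilon^{-3/\delta})$. If $r\ge\delta n$, then $U\le2^{-\Omega(n\log n)}$ for large $n$, and $U>\varepsilon$ forces $2^n\le\varepsilon^{-o(1)}$ as $\varepsilon\to0$. Both time bounds follow.
\end{proof}

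\emph{Explicit errors.} Let $B=75$, so $\lambda<4.32$ and $\beta<4.38$. Let $r=n$, as holds for RealAmplitudes and for the circuits of~\cite{zhang}. Then $\Lambda<8.7$, and $K=10^5$ pairs give RMSE below 0.019 at every width and depth. For $n\ge32$, taking $t=4$ gives
\[
U\le\lambda+4.38\cdot75^3\,(35/64)^n<0.008,
\]
so no simulation is needed.

\emph{Sampled labels.} The networks of~\cite{aktar23,aktar24,zhang} are trained on the KL divergence of a histogram of $K_0$ sampled fidelities. With exact fidelities, this label can be reproduced in polynomial time for \emph{every} rank, up to total variation distance $\eta$. If $2^r<K_0B/\eta$, simulate the reduced circuit. Otherwise $s\le B2^{-r}\le\eta/K_0$ by Markov's inequality. Then with probability at least $1-\eta$ all samples fall in the first bin, and the label equals $\lambda$.

\emph{Comparison with the GNN.} No choice of weights gives the architecture of~\cite{aktar23} a guarantee like Theorem~\ref{thm:main}(a). It has three message-passing layers. Its output therefore depends only on the multiset of labeled radius-3 neighborhoods and on global features such as depth and gate counts.

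Let $T$ be six consecutive X gates. On the first of four qubits, apply one of the sequences
\[
T,\mathrm{SX},T,\mathrm{SX},T,\mathrm{RZ},T\quad\text{or}\quad T,\mathrm{SX},T,\mathrm{RZ},T,\mathrm{SX},T.
\]
Both have depth 27 and the same gate counts. Each radius-3 neighborhood on this wire contains at most one node that is not an X gate, so the multisets agree too. The first circuit has $r=0$ and $\Ex=15\ln75>64$. The second has $r=1$ and $\Ex\le\lambda+8\beta<40$. The network thus errs by more than 12 on one of them. This worst case does not contradict its reported average error.

\subsection{Hard Instance Generation}
We prove Theorem~\ref{thm:main}(c) by a reduction from Max-Cut. Bittel and Kliesch~\cite{bittel} used Max-Cut to show that optimizing parameters is hard. Here the parameters are random, so we encode the cut in the probability that two states nearly coincide.

For a simple graph with $v$ vertices and $M$ edges, let $\kappa$ be the least number of monochromatic edges in a 2-coloring. There is a rational constant $\gamma\in(0,1)$ for which the following problem is NP-hard~\cite{py,almss}: given the graph and an integer $0\le a\le M$, distinguish $\kappa\le a$ from $\kappa\ge a+\gamma M$.

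We may assume $5v\le\gamma M/10$. To arrange this, delete isolated vertices, so that $v\le2M$. Then replace each vertex by $d=\lceil100/\gamma\rceil$ copies and each edge by a complete bipartite graph. This multiplies $v$ by $d$ and $M$ by $d^2$. It also multiplies $\kappa$ by $d^2$, because the number of monochromatic edges is affine in the fraction of copies of any one vertex that receive a given color. Replace $a$ by $d^2a$.

We now build a circuit called a \emph{block}. Give each vertex $u$ two qubits, apply RY to both, and put
\[
S_u^0=Z_{u,1}Z_{u,2},\qquad S_u^1=X_{u,1}X_{u,2}.
\]
All these operators commute. For each edge $uw$ and each $b\in\{0,1\}$, apply a rotation generated by $S_u^bS_w^b$. Each such rotation is one RZ or RX gate conjugated by CX gates. Finally add $k$ extra qubits, each with a single RY gate. Let $J=k+2M$.

\begin{lemma}\label{lem:block}
For every integer $L\ge1$, the fidelity of a block satisfies
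\begin{align}
\E F^{128ML}&\le L^{-(\kappa+k)/2},\label{eq:up}\\
\Pr\big[F\ge1-\tfrac1{4L}\big]&\ge(\pi J\sqrt L)^{-(\kappa+k+5v)}.\label{eq:low}
\end{align}
\end{lemma}
\begin{proof}
\emph{Upper bound.} Let $t=128ML$. The extra qubits contribute the factor $c_t^k\le L^{-k/2}$, so we set them aside. By convexity of the norm in \eqref{eq:hs}, it suffices to bound the remaining moment when the RY angles $\theta$ are fixed arbitrarily and shared by the two states.

After the RY layer,
\[
\langle S_u^0\rangle=\cos\theta_{u,1}\cos\theta_{u,2},\quad
\langle S_u^1\rangle=\sin\theta_{u,1}\sin\theta_{u,2}.
\]
Their absolute values sum to at most 1. Choose a color $\chi(u)$ with $|\langle S_u^{\chi(u)}\rangle|\le1/2$, and a set $H$ of $\kappa$ edges that are monochromatic under $\chi$. For each edge in $H$, keep the rotation whose index $b$ is the color of its endpoints. The other edge rotations can be commuted to the end, so deleting them cannot decrease the moment.

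The overlap of the two states is now
\[
\E_\omega\exp\Big(\frac i2\sum_{uw\in H}\Delta_{uw}\,\omega_u\omega_w\Big).
\]
The angle differences $\Delta_{uw}$ are independent and uniform modulo $2\pi$. The signs $\omega_u$ are the outcomes of measuring $S_u^{\chi(u)}$ after the RY layer. They are independent, and each takes either value with probability at least $1/4$.

Fix $uw\in H$ and condition on all signs except $\omega_u,\omega_w$. The exponential takes four unit values $z_{\pm\pm}$, each with probability at least $1/16$. They satisfy
\[
z_{++}z_{--}/(z_{+-}z_{-+})=e^{2i\Delta_{uw}}.
\]
For unit numbers $z_i$ with probabilities $\rho_i$, we have $1-|\sum_i\rho_iz_i|^2=\sum_{i<j}\rho_i\rho_j|z_i-z_j|^2$. Here this quantity is at least
\[
\frac{|z_{++}-z_{+-}|^2+|z_{--}-z_{-+}|^2}{256}\ge\frac{|e^{2i\Delta_{uw}}-1|^2}{512}.
\]
Averaging over the other signs and using Jensen's inequality gives $F\le1-\sin^2(\Delta_{uw})/128$. This holds for every edge in $H$, and $|H|\le M$, so
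\[
F^t\le\prod_{uw\in H}\exp(-L\sin^2\Delta_{uw}).
\]
The factors are independent. Since $\sin y\ge2y/\pi$ on $[0,\pi/2]$, each has mean at most $\frac2\pi\int_0^\infty e^{-4Ly^2/\pi^2}dy\le L^{-1/2}$. This proves \eqref{eq:up}.

\emph{Lower bound.} Let $\chi$ be an optimal coloring. Define reference RY angles $(0,0)$ at $u$ if $\chi(u)=1$, and $(\pi/2,\pi/2)$ if $\chi(u)=0$. At these angles every $S_u^{1-\chi(u)}$ acts as $+1$ throughout the edge rotations.

Each edge generator then acts as the identity, as a single operator $S_u^{\chi(u)}$, or as $S_u^{\chi(u)}S_w^{\chi(w)}$ for a monochromatic edge. Up to phase, the state therefore depends on the edge angles only through at most $\kappa+v$ sums. These sums involve disjoint nonempty sets of angles, so they are independent and uniform modulo $2\pi$.

Let $\tau=1/(J\sqrt L)$. Require the following to hold within $\tau$, modulo $2\pi$:
\begin{itemize}
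\item all $4v$ vertex RY angles of the two states equal their reference values;
\item each of the sums above agrees between the two states;
\item each of the $k$ extra angles agrees between the two states.
\end{itemize}
These are at most $\kappa+k+5v\le J$ independent conditions, each of probability $\tau/\pi$. Changing an angle by at most $\tau$ moves a state by at most $\tau/2$ in norm. First move the vertex angles to their reference values, and then match the sums and the extra angles. This shows that the two states are within $J\tau/2$ of each other up to phase. Hence $F\ge1-(J\tau/2)^2=1-1/(4L)$, which proves \eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Set $k=\lceil4M/\delta\rceil$, so that $J=O(M)$. Choose an integer $\ell=O(\log M)$ with
\[
\gamma M\ell/20\ge\max\{J\log_2(\pi J),\ 128M\log_2B\}.
\]
Put $L=2^\ell$ and $W=L\ell/2$. Both are integers of size polynomial in $M$, and $W\ge L$.

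Place $L$ blocks side by side with independent parameters, so that their fidelities multiply. If every block has fidelity at least $1-1/(4L)$, the product is at least $3/4\ge1/B$. Thus \eqref{eq:low} gives
\begin{align*}
\log_2s&\ge-W(\kappa+k+5v)-LJ\log_2(\pi J)\\
&\ge-W(\kappa+k+\gamma M/5).
\end{align*}
Markov's inequality and \eqref{eq:up} give
\begin{align*}
\log_2s&\le-W(\kappa+k)+128ML\log_2B\\
&\le-W(\kappa+k-\gamma M/10).
\end{align*}
Add idle qubits until the width is
\[
n=\lceil W(a+k+\gamma M/2)\rceil.
\]
This is possible because the blocks use $L(2v+k)\le n$ qubits, and it does not change $s$.

If $\kappa\le a$, then $\log_2(Ns)\ge0.3\gamma MW$. If $\kappa\ge a+\gamma M$, then $\log_2(Ns)\le1-0.4\gamma MW$. Since $n\le WJ=O(MW)$, Equation~\eqref{eq:tail} gives $\Ex\ge2^{cn}$ in the first case and $\Ex\le2^{-cn}$ in the second, for some $c>0$ and all large $M$. Graphs of bounded size can be solved directly.

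Every qubit of a block starts with RY, so $r=L(2v+k)$. Using $L\le n\le WJ$,
\[
\frac{r\log_2n}{n}\ge\frac{Lk\ell}{WJ}=\frac{2k}{k+2M}\ge2-\delta.\qedhere
\]
\end{proof}

A polynomial-time predictor with bounded RMSE on each of these circuits would imply $\mathrm{NP}\subseteq\mathrm{BPP}$, or $\mathrm{NP}\subseteq\mathrm{BQP}$ if it used a quantum computer. A family of networks of polynomial size and precision with that accuracy would imply $\mathrm{NP}\subseteq\mathrm{P/poly}$, however it was trained.

\subsection{Prediction without Bins}
Fixed bins can give a low score to a restricted circuit on many qubits, as R\"oseler et al.~\cite{roseler} observed. Lemma~\ref{lem:kl} quantifies this effect. The rank is also informative when the bins are removed. Let $\Ex_\infty$ be the KL divergence of the law of $F$ from the Haar density $(N-1)(1-F)^{N-2}$.

\begin{theorem}\label{thm:cont}
Every PQC with $r\ge1$ satisfies
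\[
|\Ex_\infty-2^{n-r}|\le3(3/4)^r\,2^{n-r}+n+2m.
\]
\end{theorem}
Thus the prediction $2^{n-r}$, which uses no samples, has vanishing relative error when $r\to\infty$ and $2^{n-r}/(n+m)\to\infty$.

\begin{proof}
We work with the reduced circuit and first bound the differential entropy $\mathsf h(F)$. Let $\Pi_\pm$ be the eigenprojectors of $P_m$, and put $a_\pm=\langle\psi'|\Pi_\pm|\psi\rangle$. Lemma~\ref{lem:orbit} gives $\E|a_\pm|^2=2^{-r-1}$.

Up to phase, $a_\pm$ is a polynomial of degree at most one in each of $e^{i\theta_j}$ and $e^{-i\theta'_j}$, $j<m$. It has at most $4^{m-1}$ coefficients. By Parseval's identity, one of them has squared modulus at least $2^{-r-2m}$. Jensen's formula states that $\E\ln|b_0+b_1z|=\ln\max(|b_0|,|b_1|)$ for $z$ uniform on the unit circle. Applying it one variable at a time, as in the classical bound for Mahler measure, gives
\[
\E\ln|a_\pm|\ge-\tfrac12(r+2m)\ln2.
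\]

Given all angles except $\theta_m$, we have
\[
F=|a_+|^2+|a_-|^2+2|a_+a_-|\cos\Delta
\]
with $\Delta$ uniform. This is an arcsine law with entropy $\ln(\pi|a_+a_-|)$, so $F$ has a density. Conditioning does not increase entropy, and $F\in[0,1]$. Hence
\[
-(r+2m)\ln2\le\mathsf h(F)\le0.
\]

Next let $\mu=\E[-\ln(1-F)]=\sum_{t\ge1}\E F^t/t$. We have $c_t\le3/8$ for $t\ge2$, and $\sum_{t\ge1}c_t/t=\E[-\ln\sin^2(\Delta/2)]=2\ln2$. Lemmas~\ref{lem:mom} and~\ref{lem:orbit} give
\[
0\le\mu-2^{-r}\le(3/8)^{r-1}(2\ln2-\tfrac12)\le3(3/8)^r.
\]
The claim follows by substituting both estimates into
\[
\Ex_\infty=-\mathsf h(F)-\ln(N-1)+(N-2)\mu.\qedhere
\]
\end{proof}

\section{Conclusion}
A binary rank computed from the gate list determines the mean fidelity of a PQC and bounds all higher moments. It yields an expressibility predictor with any prescribed RMSE on each circuit, where earlier predictors offered an average error on small test circuits. The predictor runs in polynomial time above rank $(2+\delta)n/\log_2n$, and the problem is NP-hard once ranks down to $(2-\delta)n/\log_2n$ are allowed.

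The guarantees assume noiseless circuits with independent angles. They are measured against the exact value of Equation~\eqref{eq:expr}, whereas published test errors are measured against sampled labels. On small circuits our predictor simulates states, and we claim no speed advantage over one evaluation of a trained network. At intermediate widths its $4^r$ cost per pair is large, and reducing that cost remains open.

\end{document}
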